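\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{coro}[thrm]{Corollary}
\newtheorem{lemm}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exam}[thrm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\aF}{\acute{F}}
\newcommand{\ot}{\otimes}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\ch}{ch}
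\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\id}{id}

\title[Module categories of maximal rank type]{Semisimple module categories with fusion rules of maximal rank subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37, Secondary 17B10, 46L67}
\keywords{quantum group, module category, flag manifold, category O}

\begin{document}

\begin{abstract}
Let $G$ be a simply connected semisimple group of any type, $H$ a connected reductive subgroup of maximal rank, and $q$ not a root of unity. We classify the semisimple module categories over $\Rep_q G$ with the fusion rules of $\Rep H$. They are parametrized by an explicit subset of a toric variety, and each is a category of highest weight modules over a deformed quantum enveloping algebra. For $0<q<1$ we determine which of them are unitarizable. This extends Hoshino's classification for Levi subgroups of $\mathrm{SL}_n$.
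\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the quantum homogeneous spaces whose equivariant vector bundles have the same fusion rules as those on a classical homogeneous space $H\backslash G$ of equal rank.

For a formal deformation parameter, quantizations of such spaces are governed by Poisson geometry. Donin \cite{Don} treated semisimple coadjoint orbits, and Donin and Ostapenko \cite{DO} classified and quantized the equivariant Poisson structures for all reductive $H$ of maximal rank. For a numerical parameter $q$ one cannot argue order by order. The model result is then the classification of quantum spheres \cite{Pod,DY2}, and Tannaka--Krein duality \cite{DY1} turns the general question into one about module categories.

Hoshino \cite{Ho} posed this question for a Levi subgroup $H=L_S$. He constructed a family of module categories in every type, decided which members are unitarizable, and proved that the family is exhaustive when $G=\mathrm{SL}_n$. The last step uses the web generators and relations of $\Rep_q\mathrm{SL}_n$. We remove both the restriction on $G$ and the assumption that $H$ is a Levi subgroup.

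Let $k$ be a field of characteristic $0$, and let $R_H\subset R$ be the root systems of $H\subset G$. We write $\rho_H$ for the half sum of the positive roots of $H$. The points of the toric variety of $R$ are
\[
X_R(k)=\left\{\psi=([x_\alpha:y_\alpha])_{\alpha}\in\PP^1(k)^R\ \middle|\
\begin{aligned}
\psi_{-\alpha}&=\psi_\alpha^{-1},\\
x_\alpha x_\beta y_{\alpha+\beta}&=y_\alpha y_\beta x_{\alpha+\beta}
\end{aligned}\right\},
\]
where the second equation is imposed when $\alpha,\beta,\alpha+\beta\in R$. Our parameter sets are
\begin{align*}
Y_H(k)&=\left\{\psi\in X_R(k)\ \middle|\
\begin{aligned}
&\psi_\alpha=q^{2(\rho_H,\alpha)}&&\text{for }\alpha\in R_H,\\
&\psi_\alpha\notin q_\alpha^{2\Z}&&\text{for }\alpha\notin R_H
\end{aligned}\right\},\\
Y_H^{\mathrm u}&=\{\psi\in Y_H(\C)\mid \psi_\alpha\in\R_{\le0}\cup\{\infty\}\text{ for }\alpha\notin R_H\}.
\end{align*}
Following \cite{Ho}, we call a semisimple module category with the fusion rules of $\Rep H$ a \emph{semisimple action of $H\backslash G$-type} (Definition \ref{def:action}). To each $\psi\in Y_H(k)$ we attach such an action $\cO_\psi$, built from simple highest weight modules.

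\medskip\noindent
\textbf{Theorem \ref{thm:main}.}
Every semisimple action of $H\backslash G$-type is equivalent to $\cO_\psi$ for exactly one $\psi\in Y_H(k)$.
\medskip

For $k=\C$ and $0<q<1$, let $K_H\subset K$ be the compact forms of $H\subset G$. The corresponding module C*-categories are called \emph{actions of $K_H\backslash K$-type}.

\medskip\noindent
\textbf{Theorem \ref{thm:unitary}.}
The action $\cO_\psi$ is unitarizable if and only if $\psi\in Y_H^{\mathrm u}$. This gives a bijection between $Y_H^{\mathrm u}$ and the unitary equivalence classes of actions of $K_H\backslash K$-type.
\medskip

For $H=L_S$ these theorems say that both classification theorems of \cite{Ho} hold in all types (Corollary \ref{cor:levi}). In particular, noncommutative flag manifolds of any $K$ correspond to the equivariant Poisson structures with a $0$-dimensional symplectic leaf.

For general $H$ they also decide existence (Corollary \ref{cor:exist}). Over $\C$ there is an action exactly when $H$ is the connected centralizer of a semisimple element. There is a unitary one exactly when $H$ is a symmetric subgroup of a Levi subgroup. For instance, $\mathrm{Spin}_{2n}\backslash\mathrm{Spin}_{2n+1}$ with $n\ge2$ has one action, and it is unitarizable. The space $\mathrm{SL}_3\backslash G_2$ has two, neither unitarizable, and $\mathrm{Sp}_2^3\backslash\mathrm{Sp}_6$ has none. We do not treat $q=1$ or non-semisimple actions.

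The proof uses no presentation of $\Rep_qG$. From an abstract action we construct a functor $\Psi$ to graded vector spaces, and on $\Psi$ we construct raising and lowering operators. For a suitable Weyl chamber these satisfy the relations of a deformed quantum enveloping algebra. A dimension count, which uses only the fusion rules, then identifies the values of $\Psi$.

Several ingredients come from earlier work. The functor $\Psi$ is modelled on the comonoid of Kazhdan and Lusztig \cite{KL}, in the form used by Neshveyev and Tuset \cite{NT1,NT2}. The deformed algebras, the toric parameter space and the invariant coefficients are taken from \cite{Ho}, and expectation values from Etingof and Varchenko \cite{EV}. For $\psi$ in the open torus and $\g$ classical, categories of the same kind as $\cO_\psi$ were studied by Mudrov \cite{Mud}, who proved semisimplicity outside exceptional values of $q$. For non-Levi $H$, our proof of unitarizability uses the cyclotomic KZ categories of De Commer, Neshveyev, Tuset and Yamashita \cite{DNTY}.

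\subsection*{Outline of the paper}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:O} constructs the examples, and Section \ref{sec:actions} computes their invariant coefficients. Section \ref{sec:functor}, the core of the paper, constructs $\Psi$ and its operators. The algebraic classification is proved in Section \ref{sec:class} and the operator algebraic one in Section \ref{sec:unitary}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and conventions}
In a semisimple category every object is a finite direct sum of simple objects, and simple objects have endomorphism ring $k$. Associativity constraints are suppressed.

The group $G$ is split, semisimple and simply connected, with Lie algebra $\g$. We use the usual notation $R^+$, $P$, $P^+$, $Q$, $Q^+$, $W$, $w_0$, $\rho$. The simple roots are $\alpha_1,\dots,\alpha_r$ and the fundamental weights are $\varpi_1,\dots,\varpi_r$. Short roots have $(\alpha,\alpha)=2$. We write $\beta\le\beta'$ if $\beta'-\beta\in Q^+$, and $\cP$ denotes Kostant's partition function.

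We fix $q\in k^\times$, not a root of unity, together with the fractional powers needed to define $q^{(\lambda,\mu)}$ for $\lambda,\mu\in P$. Put $q_\alpha=q^{(\alpha,\alpha)/2}$ and $q_i=q_{\alpha_i}$. A statement holds for \emph{large} $\mu\in P^+$ if it holds as soon as all $(\mu,\alpha_i^\vee)$ are sufficiently large.

If $N$ is a $P$-graded space, then $N[\xi]$ is its component of weight $\xi$, and $K_i$ acts on it by $q^{(\xi,\alpha_i)}$.

\subsection{The Drinfeld--Jimbo deformations}
We use the conventions of \cite{Ho} for $U_q(\g)$, and the generators $E_i$ and $\aF_i=F_iK_i$. They satisfy
\begin{gather}
E_j\aF_i-q^{-(\alpha_i,\alpha_j)}\aF_iE_j=\delta_{ij}\frac{K_i^2-1}{q_i-q_i^{-1}},\notag\\
\Delta(E_i)=E_i\ot1+K_i\ot E_i,\qquad \Delta(\aF_i)=\aF_i\ot1+K_i\ot\aF_i.\label{eq:coprod}
\end{gather}
Let $\cC=\Rep_qG$ be the category of finite dimensional modules with weights in $P$. The simple module $L_\mu$ has a highest weight vector $v_\mu$, and $v_\mu^*$ is the corresponding coordinate functional. The morphisms $\iota_{\mu,\eta}\colon L_{\mu+\eta}\to L_\mu\ot L_\eta$ with $v_{\mu+\eta}\mapsto v_\mu\ot v_\eta$ are coassociative. Let $\pi_{\mu,\eta}$ be the left inverse of $\iota_{\mu,\eta}$ in $\cC$.

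We recall a standard consequence of the presentation of $L_\eta$. A morphism $A\colon L_\eta\ot V\to L_{\eta+\nu}$ is determined by the functional $v_{\eta+\nu}^*A(v_\eta\ot{\cdot})\in V[\nu]^*$. For large $\eta$ every $\phi\in V[\nu]^*$ occurs in this way. We denote the morphism corresponding to $\phi$ by $\Theta_{\eta,\phi}$.

An \emph{$E$-module} is a $P$-graded space $N$ with operators $E_i$ of degree $\alpha_i$. No relations are imposed. For $V\in\cC$, formula \eqref{eq:coprod} makes $V\ot N$ an $E$-module. A vector is \emph{singular} if all $E_i$ kill it. Suppose that the weights of $N$ are $\le\kappa$ and that $N[\kappa]$ has a basis $x$. The \emph{expectation value} $\ip z\in V$ of $z\in V\ot N$ is then the coefficient of $x$ in $z$.

\begin{lemm}\label{lem:sing}
Let $N$ be an $E$-module.
\begin{enumerate}
\item A singular vector of $L_\mu\ot N$ is determined by its component in $v_\mu\ot N$.
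\item Let $N$ have top weight $\kappa$ as above, and let $z\in(V\ot N)[\kappa+\nu]$ be singular and nonzero with $\ip z=0$. Then $N[\kappa-\beta]$ contains a nonzero singular vector for some $\beta>0$ with $V[\nu+\beta]\ne0$.
\end{enumerate}
\end{lemm}
\begin{proof}
By \eqref{eq:coprod}, a component of a singular vector whose weight in the first factor is maximal is killed by all $E_i\ot1$. This gives (i). A component whose weight in the second factor is maximal is killed by all $1\ot E_i$. This gives (ii).
\end{proof}

\subsection{Subgroups of maximal rank}\label{ssec:H}
Let $H\subset G$ be a connected reductive subgroup containing the maximal torus. Its roots form a closed subsystem $R_H$, with positive system $R_H^+=R_H\cap R^+$, Weyl group $W_H$ and dominant weights $P_H^+\supset P^+$. We put $u\cdot\kappa=u(\kappa+\rho_H)-\rho_H$ for $u\in W_H$. A statement holds for \emph{deep} $\kappa\in P_H^+$ if it holds as soon as $(\kappa,\alpha^\vee)$ is sufficiently large for all $\alpha\in R_H^+$.

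For $V\in\cC$ and $\kappa,\lambda\in P_H^+$, the fusion coefficients of $\Rep H$ are
\begin{equation}\label{eq:m}
m(V;\kappa,\lambda)=\sum_{u\in W_H}\sgn(u)\dim V[\lambda-u\cdot\kappa].
\end{equation}
We also put
\[
p_\kappa(\beta)=\sum_{u\in W_H}\sgn(u)\,\cP(\beta-\kappa+u\cdot\kappa).
\]
If $\alpha$ is a simple root of $R_H^+$ and $s_\alpha$ occurs in a reduced word for $u$, then $\kappa-u\cdot\kappa\ge(\kappa+\rho_H,\alpha^\vee)\alpha$. This gives the first two of the following facts. The third holds because $\dim L_\mu[\mu-\beta']=\cP(\beta')$ for all $\beta'\le\beta$ under its hypothesis.
\begin{itemize}
\item[(P1)] We have $p_\kappa(0)=1$, and $p_\kappa(\beta)=0$ for $\beta\notin Q^+$. If $\kappa\in\rho+P^+$, then $p_\kappa(\alpha_i)=1$. For fixed $V$ and $\beta$ and deep $\kappa$, we have $p_\kappa(\beta)=\cP(\beta)$ and $m(V;\kappa,\kappa+\nu)=\dim V[\nu]$.
\item[(P2)] Let $\alpha$ be a simple root of $R_H^+$. If $(\kappa,\alpha^\vee)=0$ and $\kappa$ has large pairings with the other simple roots of $R_H^+$, then $p_\kappa(\alpha)=\cP(\alpha)-1$.
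\item[(P3)] Let $\beta\in Q^+$. If $(\mu,\alpha_i^\vee)\ge\hgt\beta$ for all $i$ and $\kappa+\mu-\beta\in P_H^+$, then $m(L_\mu;\kappa,\kappa+\mu-\beta)=p_\kappa(\beta)$. For $\beta\notin Q^+$ both sides vanish.
\end{itemize}

Call a root $\alpha$ \emph{interior} if $\alpha^\perp$ meets the open dominant cone of $H$. If $\alpha\notin R_H$, a generic point of $\alpha^\perp$ lies on no wall of $H$, so $\alpha$ is $W_H$-conjugate to an interior root. Every coroot is $W$-conjugate to a simple one, so $(P,\alpha^\vee)=\Z$. Hence for interior $\alpha$ the pairing $(\kappa,\alpha^\vee)$ takes each integer value at arbitrarily deep $\kappa$.

Call $w\in W$ \emph{admissible} if $R_H^+\subset wR^+$. The next proof is a familiar way of finding a Hamiltonian path in a tournament.

\begin{lemm}\label{lem:descent}
If $\Phi\subset R\setminus R_H$ and $\Phi\cap-\Phi=\emptyset$, then there is an admissible $w$ such that $w\alpha_i\notin\Phi$ for all $i$.
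\end{lemm}
\begin{proof}
Choose an admissible $w$ minimizing $|\Phi\cap wR^+|$. The system $ws_iR^+$ is obtained from $wR^+$ by replacing $w\alpha_i$ with its negative. If $w\alpha_i\in\Phi$, then $ws_i$ is admissible and contradicts minimality.
\end{proof}

\subsection{The parameter space}
We call $w\in W$ a \emph{chart} for $\psi\in X_R(k)$ if $\psi_{w\alpha_i}\ne\infty$ for all $i$. By induction on the height, $\psi$ is then given on $wR^+$ by a monoid homomorphism $wQ^+\to(k,\cdot)$. Conversely, every such homomorphism defines a point of $X_R(k)$; see \cite[Subsection 3.3]{Ho}. The set $R_\psi=\{\alpha\mid\psi_\alpha\in k^\times\}$ is therefore the intersection of $R$ with the span of some of the $w\alpha_i$, and $\psi$ extends to a character of $\Z R_\psi$.

Suppose that $\psi_\alpha=q^{2(\rho_H,\alpha)}$ on $R_H$. Then $\psi$ has an admissible chart, by Lemma \ref{lem:descent} for $\Phi=\{\alpha\mid\psi_\alpha=\infty\}$. For $\alpha\in R_\psi$ and $\beta\in R_H$ we have $\psi_{s_\beta\alpha}=\psi_\alpha q_\alpha^{-2(\beta,\alpha^\vee)(\rho_H,\beta^\vee)}$. Hence
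\begin{equation}\label{eq:WH}
\psi_{u\alpha}\in\psi_\alpha q_\alpha^{2\Z}\qquad(\alpha\in R_\psi,\ u\in W_H).
\end{equation}

\section{The category $\cO$ for deformed quantum enveloping algebras}\label{sec:O}

\subsection{Highest weight modules}
Let $\chi\in k^r$. A \emph{$\chi$-module} is an $E$-module with operators $\aF_i$ of degree $-\alpha_i$ such that
\begin{equation}\label{eq:rel}
E_j\aF_i-q^{-(\alpha_i,\alpha_j)}\aF_iE_j=\delta_{ij}\frac{\chi_iK_i^2-1}{q_i-q_i^{-1}}.
\end{equation}
For $V\in\cC$, formula \eqref{eq:coprod} makes $V\ot N$ a $\chi$-module. The graded dual $N^\vee$ is a $\chi$-module, in which $E_i$ and $\aF_i$ act by the transposes of $\aF_i$ and $E_i$. By \eqref{eq:coprod} we have $(V\ot N)^\vee\cong V\ot N^\vee$. For each $\kappa\in P$ there is a unique simple $\chi$-module $L_\chi(\kappa)$ generated by a singular vector $x_\kappa$ of weight $\kappa$.

Adding the Serre relations gives the deformed quantum enveloping algebra $U_{q,\chi}(\g)$ of \cite[Subsection 4.1]{Ho}. Its category $\cO$ with weights in $P$ is stable under the two operations above. It contains the Verma module $M_\chi(\kappa)$, which is free of rank one over the subalgebra of $U_q(\g)$ generated by the $\aF_i$. The simple quotient of $M_\chi(\kappa)$ is $L_\chi(\kappa)$, and the kernel is the radical of the Shapovalov form.

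We identify $\chi$ with the point $\psi\in X_R(k)$ which has chart $1$ and satisfies $\psi_{\alpha_i}=q_i^2\chi_i$. We use the following versions of the theorems of Shapovalov, Verma and Bernstein--Gelfand--Gelfand. They are deduced in \cite[Subsection 4.2]{Ho} from the case of $U_q(\g)$, for which see \cite{VY}.

\begin{prop}\label{prop:known}
Let $\kappa\in P$.
\begin{enumerate}
\item Up to a nonzero factor, the determinant of the Shapovalov form on $M_\chi(\kappa)[\kappa-\beta]$ is
\[
\prod_{\alpha\in R^+}\prod_{n\ge1}\bigl(\psi_\alpha q^{2(\kappa,\alpha)}-q_\alpha^{2n}\bigr)^{\cP(\beta-n\alpha)}.
\]
\item Write $\kappa\to\kappa-n\alpha$ if $\alpha\in R^+$, $n\ge1$ and $\psi_\alpha q^{2(\kappa,\alpha)}=q_\alpha^{2n}$. In this case $M_\chi(\kappa-n\alpha)$ embeds in $M_\chi(\kappa)$. The highest weight of any composition factor of $M_\chi(\kappa)$ is reached from $\kappa$ by a chain of such arrows.
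\end{enumerate}
\end{prop}

\subsection{The semisimple subcategories}
The following proof adapts Jantzen's translation argument \cite{Jan}.

\begin{prop}\label{prop:exist}
Assume that $\psi\in Y_H(k)$ has chart $1$. For $\kappa\in P_H^+$ and $V\in\cC$ we have
\[
\dim L_\chi(\kappa)[\kappa-\beta]=p_\kappa(\beta),\qquad
V\ot L_\chi(\kappa)\cong\bigoplus_{\lambda\in P_H^+}L_\chi(\lambda)^{\oplus m(V;\kappa,\lambda)}.
\]
\end{prop}
\begin{proof}
We omit the subscript $\chi$. By the definition of $Y_H(k)$, the arrows in Proposition \ref{prop:known} are exactly the arrows $\xi\to s_\alpha\cdot\xi$ with $\alpha\in R_H^+$ and $(\xi+\rho_H,\alpha^\vee)>0$. So objects of $\cO$ have finite length. A non-split extension between simple modules, or its dual, is a quotient of a Verma module. Hence simple modules have no self-extensions, and $\cO$ is a direct sum of subcategories indexed by the orbits $W_H\cdot\xi$. Moreover
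\[
\ch L(\kappa)=\sum_{u\in W_H}c_u\ch M(u\cdot\kappa),\qquad c_1=1.
\]

Let $\alpha$ be a simple root of $R_H^+$. Choose $\xi\in P$ such that $\xi+\rho_H$ is $H$-dominant with stabilizer $\{1,s_\alpha\}$ in $W_H$. Let $V_0\in\cC$ be simple with extremal weight $\xi-\kappa$. Let $\mathcal T$ be the exact functor $V_0\ot-$ followed by the projection to the summand of $W_H\cdot\xi$.

Suppose that $\nu$ is a weight of $V_0$ and $u\cdot\kappa+\nu=u'\cdot\xi$. Then
\[
|\xi-\kappa|\ge|\nu|=|u^{-1}u'(\xi+\rho_H)-(\kappa+\rho_H)|\ge|\xi-\kappa|.
\]
Since $\kappa+\rho_H$ is strictly $H$-dominant, equality forces $u'\cdot\xi=u\cdot\xi$, so $\nu=u(\xi-\kappa)$. Therefore $\ch\mathcal TM(u\cdot\kappa)=\ch M(u\cdot\xi)$. In particular $\mathcal T$ kills $M(\kappa)/M(s_\alpha\cdot\kappa)$, and so it kills $L(\kappa)$. This gives $c_u+c_{us_\alpha}=0$. Thus $c_u=\sgn(u)$, which is the first assertion.

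By \eqref{eq:m}, the two sides of the second assertion now have the same character, and so the same composition factors. Distinct elements of $P_H^+$ lie in distinct orbits and there are no self-extensions. Hence the left side is semisimple.
\end{proof}

\section{Actions of $H\backslash G$-type}\label{sec:actions}

\subsection{Definition and examples}
\begin{defn}\label{def:action}
A \emph{semisimple action of $H\backslash G$-type} is a semisimple left $\cC$-module category $\cM$, together with a labelling $(X_\kappa)_{\kappa\in P_H^+}$ of its simple objects such that
\[
V\ot X_\kappa\cong\bigoplus_\lambda X_\lambda^{\oplus m(V;\kappa,\lambda)}.
\]
An \emph{equivalence} of actions is an equivalence of module categories which preserves the labels.
\end{defn}

For $H=L_S$ this is the definition in \cite[Subsection 5.1]{Ho}.

Let $w$ be admissible, and let $H^w$ be the subgroup with roots $w^{-1}R_H$. Its positive roots are $w^{-1}R_H^+$. The relabelling $X^w_\kappa=X_{w\kappa}$ defines the \emph{twist} $\cM^w$, an action of $H^w\backslash G$-type. Likewise $\psi^w_\alpha=\psi_{w\alpha}$ defines a bijection $Y_H(k)\to Y_{H^w}(k)$.

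\begin{exam}
Let $\psi\in Y_H(k)$ have chart $1$. By Proposition \ref{prop:exist}, the direct sums of the modules $L_\chi(\kappa)$, $\kappa\in P_H^+$, form an action $\cO_{\psi,1}$. For any $\psi\in Y_H(k)$ and any admissible chart $w$, define $\cO_{\psi,w}$ by $(\cO_{\psi,w})^w=\cO_{\psi^w,1}$. For $H=G$ and $\chi=(1,\dots,1)$ we obtain $\cC$ itself.
\end{exam}

\subsection{Invariant coefficients}\label{ssec:inv}
We use a special case of the coefficients of \cite[Subsection 5.3]{Ho}. Given $w\in W$ and an index $j$, put
\[
V=L_{\varpi_j},\quad\alpha=w\alpha_j,\quad t=q_\alpha,\quad\nu_+=w\varpi_j,\quad\nu_-=\nu_+-\alpha.
\]
The weight spaces $V[\nu_\pm]=kv_\pm$ are one-dimensional. The space $(V\ot V)[\nu_++\nu_-]$ has the basis $v_-\ot v_+$, $v_+\ot v_-$, and it meets each of the summands $L_{2\varpi_j}$ and $L_{2\varpi_j-\alpha_j}$ in a line. Let $\Pi_j$ be the projection of $V\ot V$ onto the latter summand.

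For an action $\cM$ and deep $\kappa$, (P1) gives
\[
\Hom(X_{\kappa+\nu_++\nu_-},V\ot V\ot X_\kappa)=\ell_+\oplus\ell_-.
\]
Here $\ell_\pm$ is the line spanned by $(1\ot f)g$, for nonzero $f\colon X_{\kappa+\nu_\pm}\to V\ot X_\kappa$ and $g\colon X_{\kappa+\nu_++\nu_-}\to V\ot X_{\kappa+\nu_\pm}$. The morphism $\Pi_j\ot1$ acts on this plane as an idempotent of rank one. Let $\gamma_{\cM}(w,j;\kappa)\in k$ be its diagonal entry at $\ell_+$. It depends only on the equivalence class of $\cM$. Replacing $w$ by $ws_j$ exchanges the two lines, so
\begin{equation}\label{eq:flip}
\gamma_{\cM}(w,j;\kappa)+\gamma_{\cM}(ws_j,j;\kappa)=1.
\end{equation}
Consider the M\"obius transformation
\[
\Gamma_\alpha(Z)=\frac1{t+t^{-1}}\left(t+\frac{t-t^{-1}}{Z-1}\right)=\frac{tZ-t^{-1}}{(t+t^{-1})(Z-1)}.
\]
It satisfies $\Gamma_\alpha(Z)+\Gamma_\alpha(Z^{-1})=1$.

\begin{defn}
An action $\cM$ \emph{has parameter} $\psi\in X_R(k)$ if, for all $w$ and $j$ and for deep $\kappa$,
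\begin{equation}\label{eq:param}
\gamma_{\cM}(w,j;\kappa)=\Gamma_\alpha\bigl(\psi_\alpha q^{2(\kappa,\alpha)}\bigr),\qquad\alpha=w\alpha_j.
\end{equation}
\end{defn}

An action has at most one parameter. Also, $\cM$ has parameter $\psi$ if and only if $\cM^w$ has parameter $\psi^w$.

\begin{prop}\label{prop:param}
The action $\cO_{\psi,w}$ has parameter $\psi$.
\end{prop}
\begin{proof}
By twisting we may assume that the chart is $1$. Fix the data $V,\alpha,\nu_\pm$ above. By \eqref{eq:flip} we may assume $\alpha\in R^+$.

We first treat $\cM=\cC$, by the usual seminormal form computation (cf.\ \cite{LR}). Put $C(\lambda)=(\lambda,\lambda+2\rho)$ and $\varpi=\varpi_j$. Take the braiding $\sigma$ whose square acts on $L_\lambda\subset L_\mu\ot L_\kappa$ by $q^{C(\lambda)-C(\mu)-C(\kappa)}$. On $\ell_+\oplus\ell_-$ the operator $B=tq^{-(\varpi,\varpi)}\sigma_{V,V}$ satisfies
\[
B=t-(t+t^{-1})\Pi_j,\qquad B^{-1}=B-t+t^{-1}.
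\]
The double braiding $Y$ of $V$ and $L_\kappa$ acts on $\ell_\pm$ by
\[
y_\pm=q^{2(\kappa+\rho,\nu_\pm)+(\varpi,\varpi)-C(\varpi)}.
\]
The operator $\sigma Y\sigma$ is the double braiding of $V$ and $V\ot L_\kappa$. It is diagonal and acts on $\ell_+$ by $y_-q^{2(\nu_+,\nu_-)}$. So $BYB$ is diagonal and acts on $\ell_+$ by $y_-$. The diagonal entry at $\ell_+$ of $BY=(BYB)B^{-1}$ reads
\[
B_{++}y_+=y_-(B_{++}-t+t^{-1}).
\]
With $Z=y_+/y_-=q^{2(\kappa+\rho,\alpha)}$ we get $B_{++}=-(t-t^{-1})/(Z-1)$. This is \eqref{eq:param} for $\cC$.

Now let $H$ and $\chi$ be arbitrary. In a fixed basis of $M_\chi(\kappa)$, the matrices of $E_i$ and $\aF_i$ are polynomials in $s=(\chi_iq^{2(\kappa,\alpha_i)})_i\in k^r$. Let $\Omega\subset k^r$ be the Zariski open set on which the determinants of Proposition \ref{prop:known} are nonzero for the highest weights $\kappa$, $\kappa+\nu_\pm$ and all $\beta\le\varpi-w_0\varpi$. For deep $\kappa$ we have $s\in\Omega$, and these Verma modules agree with their simple quotients at those depths.

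Consider the linear system for a singular vector with a given expectation value in the tensor product of $V$ with one of these Verma modules. On $\Omega$ it has at most one solution, by Lemma \ref{lem:sing}. It is solvable at the points $s$ which come from $\cC$ with $\kappa$ large, and these points are Zariski dense. So the solution exists on all of $\Omega$ and is regular in $s$.

It follows that the expectation values of the composites $(1\ot f)g$ spanning $\ell_\pm$ are regular in $s$. With the expectation values of $f$ and $g$ normalized to be $v_\pm$ and $v_\mp$, they are unitriangular in the basis $v_\mp\ot v_\pm$. Taking expectation values commutes with $\Pi_j$. Therefore $\gamma$ is the value at $s$ of a regular function on $\Omega$ which does not depend on $H$ or $\chi$. The quantity $\psi_\alpha q^{2(\kappa,\alpha)}$ is a fixed monomial in $s$, so \eqref{eq:param} follows from the case of $\cC$ by density.
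\end{proof}

\section{The highest weight functor}\label{sec:functor}

In this section $\cM$ is any semisimple action of $H\backslash G$-type. We put $\lambda_0=3\rho$ and $\Lambda=\lambda_0+P^+$.

\subsection{Construction}
\begin{lemm}
There are nonzero morphisms $\tau_{\mu,\lambda}\colon X_{\lambda+\mu}\to L_\mu\ot X_\lambda$, for $\mu\in P^+$ and $\lambda\in\Lambda$, such that
\begin{equation}\label{eq:coass}
(1\ot\tau_{\eta,\lambda})\tau_{\mu,\lambda+\eta}=(\iota_{\mu,\eta}\ot1)\tau_{\mu+\eta,\lambda}.
\end{equation}
\end{lemm}
\begin{proof}
By \eqref{eq:m}, the morphism spaces involved are one-dimensional. Their nonzero elements are split monomorphisms. Choose the $\tau_{\eta,\lambda_0}$ arbitrarily, with $\tau_{0,\lambda_0}=\id$, and define $\tau_{\mu,\lambda_0+\eta}$ by \eqref{eq:coass} for $\lambda=\lambda_0$. For general $\lambda$, the two sides of \eqref{eq:coass} agree after composition with $1\ot1\ot\tau_{\lambda-\lambda_0,\lambda_0}$, by the coassociativity of $\iota$.
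\end{proof}

If the $X_\lambda$ were modules with highest weight vectors $x_\lambda$, then a morphism $f\colon X_\lambda\to V\ot X$ and a functional $\phi$ on $V$ would give a vector $(\phi\ot1)f(x_\lambda)$ of $X$. We take these vectors as generators.

\begin{defn}
For $X\in\cM$, let $\Psi(X)$ be the vector space spanned by symbols $[\phi,f]$, where $V\in\cC$, $\phi\in V^*$, $\lambda\in\Lambda$ and $f\colon X_\lambda\to V\ot X$. The symbols are bilinear and subject to
\begin{align}
[\phi A,f]&=[\phi,(A\ot1)f]&&(A\text{ a morphism of }\cC),\label{eq:R1}\\
[\phi'\ot\phi,(1\ot f)\tau_{\mu,\lambda}]&=\phi'(v_\mu)[\phi,f]&&(\phi'\in L_\mu^*).\label{eq:R2}
\end{align}
For $\phi\in V[\nu]^*$ the symbol $[\phi,f]$ has weight $\lambda-\nu$.
\end{defn}

The relations are homogeneous, so $\Psi$ is a linear functor to $P$-graded spaces. We write $N_\kappa=\Psi(X_\kappa)$. For $\lambda\in\Lambda$ we put $x_\lambda=[1,\id]\in N_\lambda[\lambda]$.

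\begin{lemm}
Let $(e_a)$ be a basis of $V'\in\cC$, with dual basis $(e^a)$. The maps
\[
\Psi(V'\ot X)\to V'\ot\Psi(X),\qquad[\phi,f]\mapsto\sum_ae_a\ot[\phi\ot e^a,f],
\]
are graded isomorphisms which make $\Psi$ a $\cC$-module functor.
\end{lemm}
\begin{proof}
These maps respect \eqref{eq:R1} and \eqref{eq:R2}. They are natural in $X$, natural in $V'$ by \eqref{eq:R1}, and compatible with iterated tensor products. Choose a dual $V''$ with morphisms $\mathrm{coev}\colon k\to V''\ot V'$ and $\mathrm{ev}\colon V'\ot V''\to k$. The map
\[
e\ot[\phi,f]\mapsto[\phi\ot\mathrm{ev}(e\ot{\cdot}),\,(1\ot\mathrm{coev}\ot1)f]
\]
also respects the relations. It is a two-sided inverse, by \eqref{eq:R1} and the identity $(\mathrm{ev}\ot1)(1\ot\mathrm{coev})=\id$.
\end{proof}

From now on we identify $\Psi(V\ot X)$ with $V\ot\Psi(X)$. Then
\begin{equation}\label{eq:span}
[\phi,f]=(\phi\ot1)\Psi(f)x_\lambda,\qquad\Psi(\tau_{\mu,\lambda})x_{\lambda+\mu}=v_\mu\ot x_\lambda.
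\end{equation}

\begin{lemm}\label{lem:size}
We have $\dim N_\kappa[\kappa-\beta]\le p_\kappa(\beta)$ for all $\kappa\in P_H^+$ and $\beta\in P$. Moreover $x_\kappa\ne0$ for $\kappa\in\Lambda$.
\end{lemm}
\begin{proof}
Let $\phi\in V[\nu]^*$ and $f\colon X_\lambda\to V\ot X_\kappa$. For large $\eta$ put
\[
g_\eta=(\Theta_{\eta,\phi}\ot1)(1\ot f)\tau_{\eta,\lambda}\colon X_{\lambda+\eta}\to L_{\eta+\nu}\ot X_\kappa.
\]
By \eqref{eq:R1} and \eqref{eq:R2} we have $[\phi,f]=[v_{\eta+\nu}^*,g_\eta]$. So, for large $\mu$, any given finite subset of $N_\kappa[\kappa-\beta]$ lies in the image of $\Hom(X_{\kappa+\mu-\beta},L_\mu\ot X_\kappa)$ under $g\mapsto[v_\mu^*,g]$. The inequality follows from (P3).

Now let $\kappa\in\Lambda$ and $\lambda-\nu=\kappa$. Then $g_\eta=\epsilon(\phi,f)\tau_{\eta+\nu,\kappa}$ for a scalar $\epsilon(\phi,f)$. Comparing the defining functionals gives the identities
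\begin{align*}
\Theta_{\eta'+\eta,\phi}&=\pi_{\eta',\eta+\nu}(1\ot\Theta_{\eta,\phi})(\iota_{\eta',\eta}\ot1),\\
\Theta_{\eta,\phi A}&=\Theta_{\eta,\phi}(1\ot A),\\
\Theta_{\eta,\phi'\ot\phi}(\iota_{\eta,\mu}\ot1)&=\phi'(v_\mu)\Theta_{\eta+\mu,\phi},
\end{align*}
where $\phi'\in L_\mu^*$ is homogeneous. By the first identity and \eqref{eq:coass},
\[
g_{\eta'+\eta}=(\pi_{\eta',\eta+\nu}\ot1)(1\ot g_\eta)\tau_{\eta',\lambda+\eta}=\epsilon(\phi,f)\tau_{\eta'+\eta+\nu,\kappa}.
\]
So $\epsilon(\phi,f)$ does not depend on $\eta$. The second identity shows that $\epsilon$ respects \eqref{eq:R1}. The third, together with \eqref{eq:coass}, shows that it respects \eqref{eq:R2}. Thus $\epsilon$ is a functional on $N_\kappa[\kappa]$, and $\epsilon(x_\kappa)=1$.
\end{proof}

\subsection{Raising operators}
\begin{lemm}\label{lem:extend}
Let $Y\in U_q(\g)$ satisfy $\Delta(Y)=Y\ot1+K_i\ot Y$. Let $z_\lambda\in N_\lambda$, $\lambda\in\Lambda$, be vectors such that
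\begin{equation}\label{eq:compat}
\Psi(\tau_{\mu,\lambda})z_{\lambda+\mu}=Yv_\mu\ot x_\lambda+K_iv_\mu\ot z_\lambda.
\end{equation}
Then there are linear operators $D_X$ on $\Psi(X)$, natural in $X$, such that $Dx_\lambda=z_\lambda$ and $D_{V\ot X}=Y\ot1+K_i\ot D_X$.
\end{lemm}
\begin{proof}
For $f\colon X_\lambda\to V\ot X$ put $\partial f=\Psi(f)z_\lambda-(Y\ot1)\Psi(f)x_\lambda$, and define
\[
D_X[\phi,f]=(\phi K_i^{-1}\ot1)\partial f.
\]
This respects \eqref{eq:R1}, since morphisms of $\cC$ commute with $Y$ and $K_i$. It respects \eqref{eq:R2}, since \eqref{eq:compat} gives $\partial((1\ot f)\tau_{\mu,\lambda})=K_iv_\mu\ot\partial f$. Clearly $D$ is natural and $Dx_\lambda=z_\lambda$. By construction,
\[
(Y\ot1+K_i\ot D_X)\Psi(f)x_\lambda=\Psi(f)z_\lambda.
\]
For $f\colon X_\lambda\to V\ot V'\ot X$, apply this to the pairs $(V,V'\ot X)$ and $(V\ot V',X)$ and subtract. We find that $D_{V'\ot X}$ and $Y\ot1+K_i\ot D_X$ agree on all vectors $(\phi\ot1)\Psi(f)x_\lambda$. These vectors span $\Psi(V'\ot X)$.
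\end{proof}

Taking $Y=E_i$ and $z_\lambda=0$, we obtain operators $E_i$ of degree $\alpha_i$. So $\Psi$ is a module functor to $E$-modules. The next lemma applies to the $N_\kappa$ by Lemma \ref{lem:size}. We state it for general families because we shall also apply it to their duals.

\begin{lemm}\label{lem:count}
Let $(N'_\kappa)_{\kappa\in P_H^+}$ be $E$-modules such that
\[
L_\mu\ot N'_\kappa\cong\bigoplus_\lambda (N'_\lambda)^{\oplus m(L_\mu;\kappa,\lambda)},\qquad\dim N'_\kappa[\kappa-\beta]\le p_\kappa(\beta)
\]
for all $\mu,\kappa,\beta$. Assume $N'_\lambda[\lambda]\ne0$ for $\lambda\in\Lambda$. Then the following hold.
\begin{enumerate}
\item We have $\dim N'_\kappa[\kappa-\beta]=p_\kappa(\beta)$ for all $\kappa$ and $\beta$.
\item For fixed $\beta>0$ and deep $\lambda$, the space $N'_\lambda[\lambda-\beta]$ has no nonzero singular vector. For $\beta=\alpha_i$ this holds for all $\lambda\in\Lambda$.
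\end{enumerate}
\end{lemm}
\begin{proof}
Let $s_\lambda(\zeta)$ be the dimension of the space of singular vectors in $N'_\lambda[\zeta]$. Fix $\beta\in Q^+$ and $\mu$ with $(\mu,\alpha_i^\vee)\ge\hgt\beta$ for all $i$. Suppose that $\kappa$ and $\zeta=\kappa+\mu-\beta$ lie in $P_H^+$. Lemma \ref{lem:sing}(i) gives
\[
p_\kappa(\beta)\ge\dim N'_\kappa[\kappa-\beta]\ge\sum_\lambda m(L_\mu;\kappa,\lambda)s_\lambda(\zeta).
\]
By (P3), the term with $\lambda=\zeta$ equals $p_\kappa(\beta)\dim N'_\zeta[\zeta]$. For large $\mu$ we have $\zeta\in\Lambda$, and (i) follows.

In particular $\dim N'_\zeta[\zeta]=1$ for every $\zeta\in P_H^+$. So all the other terms vanish, whenever $\kappa,\zeta\in P_H^+$. For $\beta>0$, the term with $\lambda=\kappa+\mu$ shows that $s_\lambda(\lambda-\beta)=0$ if $\lambda-\mu$ and $\lambda-\beta$ lie in $P_H^+$. This is the case for deep $\lambda$. If $\beta=\alpha_i$ we can take $\mu=\rho$, and it is the case for all $\lambda\in\Lambda$.
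\end{proof}

Choose a basis $x_\kappa$ of $N_\kappa[\kappa]$ also for $\kappa\notin\Lambda$. Suppose that $\kappa$ is deep or belongs to $\Lambda$. By the lemma and (P1), the space $N_\kappa[\kappa-\alpha_i]$ is spanned by a unique vector $u_{i,\kappa}$ with $E_iu_{i,\kappa}=x_\kappa$.

\subsection{Lowering operators}
\begin{prop}\label{prop:lower}
For each $i$ there are $(a_i,b_i)\in k^2\setminus\{0\}$ and natural operators $\aF_i$ on $\Psi$, of degree $-\alpha_i$, with the following properties. On $V\ot\Psi(X)$ the operator $\aF_i$ acts by $b_i\aF_i\ot1+K_i\ot\aF_i$, and
\begin{equation}\label{eq:relab}
E_j\aF_i-q^{-(\alpha_i,\alpha_j)}\aF_iE_j=\delta_{ij}\frac{a_iK_i^2-b_i}{q_i-q_i^{-1}}.
\end{equation}
If $\alpha_i\in R_H$, then $a_i=b_i$.
\end{prop}
\begin{proof}
Write $u_\lambda=u_{i,\lambda}$. For $(a,b)\in k^2$ put
\begin{equation}\label{eq:c}
c(\lambda)=\frac{aq^{2(\lambda,\alpha_i)}-b}{q_i-q_i^{-1}}.
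\end{equation}
We want to apply Lemma \ref{lem:extend} to $Y=b\aF_i$ and $z_\lambda=c(\lambda)u_\lambda$. The defect in \eqref{eq:compat} is
\[
\delta(\mu,\lambda)=c(\lambda+\mu)\Psi(\tau_{\mu,\lambda})u_{\lambda+\mu}-b\aF_iv_\mu\ot x_\lambda-c(\lambda)K_iv_\mu\ot u_\lambda.
\]
It depends linearly on $(a,b)$ and lies in the span of $\aF_iv_\mu\ot x_\lambda$ and $v_\mu\ot u_\lambda$. It is killed by $E_i$, because
\[
c(\lambda+\mu)=b\,\frac{q^{2(\mu,\alpha_i)}-1}{q_i-q_i^{-1}}+q^{2(\mu,\alpha_i)}c(\lambda).
\]
But $E_i$ does not kill $v_\mu\ot u_\lambda$. So $\delta(\mu,\lambda)$ vanishes as soon as its component along $\aF_iv_\mu\ot x_\lambda$ does. In particular
\[
Z_\eta=\{(a,b)\mid\delta(\eta,\lambda_0)=0\}
\]
is a nonzero subspace of $k^2$.

From \eqref{eq:coass} and \eqref{eq:span} we obtain
\[
(\iota_{\mu,\eta}\ot1)\delta(\mu+\eta,\lambda_0)=(1\ot\Psi(\tau_{\eta,\lambda_0}))\delta(\mu,\lambda_0+\eta)+K_iv_\mu\ot\delta(\eta,\lambda_0).
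\]
Let $(a,b)\in Z_{\mu+\eta}$. The component with first factor $\aF_iv_\mu$ shows that $\delta(\mu,\lambda_0+\eta)=0$. Then also $\delta(\eta,\lambda_0)=0$, so $Z_{\mu+\eta}\subset Z_\eta$. A downward directed family of nonzero subspaces of $k^2$ has a nonzero common element $(a_i,b_i)$. For this element all the defects vanish, and Lemma \ref{lem:extend} provides $\aF_i$.

Let $D$ be the difference of the two sides of \eqref{eq:relab}. It is natural and kills $x_\lambda$ for all $\lambda\in\Lambda$. Expanding the coproducts gives $D_{V\ot X}=K_iK_j\ot D_X$. Hence $(1\ot D_X)\Psi(f)x_\lambda=0$ for all $f$, and $D=0$ by \eqref{eq:span}.

Finally, let $\alpha_i\in R_H$. By (P2) there is $\kappa$ with $(\kappa,\alpha_i)=0$ and $N_\kappa[\kappa-\alpha_i]=0$. Applying \eqref{eq:relab} to $x_\kappa$ gives $a_i=b_i$.
\end{proof}

The pair $(a_i,b_i)$ controls the invariant coefficients for \emph{every} chamber which has $\alpha_i$ as a simple root. This will allow us to compare different chambers.

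\begin{prop}\label{prop:edge}
If $w\in W$ and $w\alpha_j=\alpha_i$, then \eqref{eq:param} holds for deep $\kappa$ with $\psi_{\alpha_i}=[q_i^2a_i:b_i]$.
\end{prop}
\begin{proof}
We use the notation of Subsection \ref{ssec:inv}. The vectors $v_\pm$ span a two-dimensional module for $E_i$ and $\aF_i$. Normalize them by $E_iv_-=v_+$, so that $\aF_iv_+=tv_-$. The projection $\Pi_j$ kills $v_+\ot v_+$. So it kills $\aF_i(v_+\ot v_+)=t(v_-\ot v_++tv_+\ot v_-)$, and its image in weight $\nu_++\nu_-$ is killed by $E_i$. Hence for all $y\in k$
\begin{equation}\label{eq:Pi}
\Pi_j(v_-\ot v_+-y\,v_+\ot v_-)=\frac{t+y}{t+t^{-1}}\,(v_-\ot v_+-t^{-1}v_+\ot v_-).
\end{equation}

For a morphism $h$ with source $X_\lambda$, write $\ip h=\ip{\Psi(h)x_\lambda}$. Consider the morphisms $f,g$ defining $\ell_\pm$. For deep $\kappa$ they have nonzero expectation values, by Lemmas \ref{lem:sing}(ii) and \ref{lem:count}. Normalize them so that $\ip f=v_\pm$ and $\ip g=v_\mp$. Put $\zeta=\kappa+\nu_++\nu_-$. Only the components of $\Psi(g)x_\zeta$ with first factor $v_+$ or $v_-$ contribute to $\ip{(1\ot f)g}$.

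For $\ell_-$ the only such component is $v_+\ot x_{\kappa+\nu_-}$. So $\ip{(1\ot f)g}=v_+\ot v_-$.

For $\ell_+$ put $\lambda=\kappa+\nu_+$. Since $E_i$ kills $\Psi(g)x_\zeta$, the contributing components are $v_-\ot x_\lambda-t^{-1}v_+\ot u_{i,\lambda}$. Let $c$ be given by \eqref{eq:c} for $(a_i,b_i)$. By \eqref{eq:relab} we have $\aF_ix_\lambda=c(\lambda)u_{i,\lambda}$, and therefore
\[
c(\lambda)\ip{\Psi(f)u_{i,\lambda}}=\ip{(b_i\aF_i\ot1+K_i\ot\aF_i)\Psi(f)x_\lambda}=b_it\,v_-.
\]
Here $c(\lambda)\neq0$, since otherwise $b_i=0$ and then $a_i=0$. Thus
\[
\ip{(1\ot f)g}=v_-\ot v_+-y\,v_+\ot v_-,\qquad y=\frac{b_i}{c(\lambda)}=\frac{t-t^{-1}}{\psi_{\alpha_i}q^{2(\kappa,\alpha_i)}-1}.
\]
So the $\ell_+$-coordinate of an element of $\ell_+\oplus\ell_-$ is the coefficient of $v_-\ot v_+$ in its expectation value. Now \eqref{eq:Pi} gives the result.
\end{proof}

\section{Classification theorems for $H\backslash G$}\label{sec:class}

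\begin{prop}\label{prop:good}
Suppose that $b_i\ne0$ for all $i$ in Proposition \ref{prop:lower}. Put $\chi_i=a_i/b_i$, and let $\psi\in X_R(k)$ correspond to $\chi$. Then $\psi\in Y_H(k)$, and $\Psi$ is an equivalence $\cM\cong\cO_{\psi,1}$.
\end{prop}
\begin{proof}
After dividing $\aF_i$ by $b_i$, the functor $\Psi$ is a module functor to $\chi$-modules. The vector $x_\kappa$ is singular, so $L_\chi(\kappa)$ is a subquotient of $N_\kappa$.

Let $\alpha$ be a simple root of $R_H^+$, and take $\kappa$ as in (P2). Then
\[
\dim L_\chi(\kappa)[\kappa-\alpha]\le p_\kappa(\alpha)<\cP(\alpha).
\]
By Proposition \ref{prop:known}, we have $\psi_\beta q^{2(\kappa,\beta)}=q_\beta^{2n}$ for one of the finitely many pairs $(\beta,n)$ with $\beta\in R^+$, $n\geq1$ and $n\beta\le\alpha$. For $\beta\ne\alpha$ this condition confines $\kappa$ to a proper affine subspace of $\alpha^\perp$. We can choose $\kappa$ outside these subspaces. Then $(\beta,n)=(\alpha,1)$, so $\psi_\alpha=q_\alpha^2=q^{2(\rho_H,\alpha)}$. By multiplicativity, $\psi_\alpha=q^{2(\rho_H,\alpha)}$ on all of $R_H$.

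Suppose next that $\psi_\alpha\in q_\alpha^{2\Z}$ for some $\alpha\notin R_H$. By \eqref{eq:WH} we may assume that $\alpha$ is interior and positive. Then there are arbitrarily deep $\kappa$ with $\psi_\alpha q^{2(\kappa,\alpha)}=q_\alpha^2$. For these $\kappa$, Proposition \ref{prop:known} gives
\begin{equation}\label{eq:small}
\dim L_\chi(\kappa)[\kappa-\alpha]<\cP(\alpha).
\end{equation}
Apply Lemma \ref{lem:count} to both families $(N_\kappa)$ and $(N_\kappa^\vee)$. For deep $\kappa$ and $0<\beta\le\alpha$, the first application shows that $N_\kappa[\kappa-\beta]$ has no nonzero singular vector. The second shows that
\[
N_\kappa[\kappa-\beta]=\sum_i\aF_iN_\kappa[\kappa-\beta+\alpha_i].
\]
So $N_\kappa[\kappa-\alpha]$ lies in the submodule generated by $x_\kappa$, and it meets the maximal proper submodule of the latter trivially. Hence $\dim L_\chi(\kappa)[\kappa-\alpha]=p_\kappa(\alpha)=\cP(\alpha)$, contradicting \eqref{eq:small}.

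Thus $\psi\in Y_H(k)$. By Proposition \ref{prop:exist} and Lemma \ref{lem:count}, $N_\kappa$ has the same character as its subquotient $L_\chi(\kappa)$. So $N_\kappa\cong L_\chi(\kappa)$ for every $\kappa\in P_H^+$, and $\Psi$ is an equivalence.
\end{proof}

\begin{thrm}\label{thm:main}
For $\psi\in Y_H(k)$, the equivalence class $\cO_\psi$ of $\cO_{\psi,w}$ does not depend on the admissible chart $w$. Every semisimple action of $H\backslash G$-type is equivalent to $\cO_\psi$ for exactly one $\psi\in Y_H(k)$.
\end{thrm}
\begin{proof}
Let $\cM$ be an action. Let $\Phi$ be the set of $\alpha\in R\setminus R_H$ such that
\[
\gamma_{\cM}(w,j;\kappa)=\Gamma_\alpha(\infty)
\]
for all $(w,j)$ with $w\alpha_j=\alpha$ and all deep $\kappa$. We have $\Phi\cap-\Phi=\emptyset$ by \eqref{eq:flip}, since $\Gamma_\alpha(\infty)\ne\Gamma_\alpha(0)$. By Lemma \ref{lem:descent} there is an admissible $w$ with $w\alpha_i\notin\Phi$ for all $i$.

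Apply Section \ref{sec:functor} to $\cM^w$. If $b_i=0$, then $w\alpha_i\notin R_H$ by Proposition \ref{prop:lower}, and $w\alpha_i\in\Phi$ by Proposition \ref{prop:edge}. So all $b_i$ are nonzero. Proposition \ref{prop:good} gives $\cM\cong\cO_{\psi,w}$ for some $\psi\in Y_H(k)$. By Proposition \ref{prop:param}, $\psi$ is the parameter of $\cM$, so it is unique.

Let $w'$ be any admissible chart for $\psi$, and apply Section \ref{sec:functor} to $\cM^{w'}$. Proposition \ref{prop:edge} gives $[q_i^2a_i:b_i]=\psi_{w'\alpha_i}\ne\infty$. So $\cM\cong\cO_{\psi,w'}$ by Proposition \ref{prop:good}. Taking $\cM=\cO_{\psi,w}$ proves the first assertion.
\end{proof}

\section{C*-structure}\label{sec:unitary}

Let $k=\C$ and $0<q<1$. Equip $U_q(\g)$ with the compact real form $E_i^*=q_i^{-2}\aF_i$, $K_i^*=K_i$, so that $\cC$ becomes the C*-tensor category $\Rep_qK$. An \emph{action of $K_H\backslash K$-type} is a module C*-category over $\Rep_qK$ with a labelling as in Definition \ref{def:action}. It is a \emph{unitarization} of any action equivalent to its underlying algebraic action.

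\subsection{A positivity criterion}
Suppose that $\psi\in Y_H(\C)$ has chart $1$ and that $\chi$ is real. The involution above preserves \eqref{eq:rel}. So $L_\chi(\kappa)$ has a unique nondegenerate invariant Hermitian form for which $x_\kappa$ has square norm $1$. A morphism $f\colon L_\chi(\lambda)\to V\ot L_\chi(\kappa)$ then has an adjoint $f^*$. Distinct isotypic components of $V\ot L_\chi(\kappa)$ are orthogonal. Hence $(f,f')\mapsto f^*f'\in\C$ is a nondegenerate Hermitian form on each space
\begin{equation}\label{eq:mult}
\Hom(L_\chi(\lambda),V\ot L_\chi(\kappa)),\qquad\kappa,\lambda\in P_H^+.
\end{equation}

\begin{lemm}\label{lem:pos}
The action $\cO_\psi$ is unitarizable if and only if all the forms on the spaces \eqref{eq:mult} are positive definite. In that case the unitarization is unique up to unitary equivalence.
\end{lemm}
\begin{proof}
If the forms are positive, then the finite orthogonal sums of the $L_\chi(\kappa)$ are stable under tensor products and form a module C*-category.

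Conversely, let $\dagger$ be the adjoint operation of a unitarization, transported to $\cO_{\psi,1}$. Define linear operators $D$ on the spaces \eqref{eq:mult} by $(Df)^*=f^\dagger$. For morphisms $A$ of $\cC$ they satisfy
\[
D((A\ot1)f)=(A\ot1)Df,\qquad D((1\ot f)g)=(1\ot Df)Dg.
\]
For $\lambda\in P_H^+$, let $\tau_{\eta,\lambda}$ now denote the morphism with $x_{\lambda+\eta}\mapsto v_\eta\ot x_\lambda$. Both $\tau^*\tau$ and $\tau^\dagger\tau$ are positive, so $D\tau_{\eta,\lambda}=d(\eta,\lambda)\tau_{\eta,\lambda}$ with $d(\eta,\lambda)>0$.

Let $f$ belong to \eqref{eq:mult}, and put $\nu=\lambda-\kappa$ and $\ip f=\ip{f(x_\lambda)}$. For $\phi\in V[\nu]^*$ and large $\eta$, evaluation at $x_{\lambda+\eta}$ gives
\[
(\Theta_{\eta,\phi}\ot1)(1\ot f)\tau_{\eta,\lambda}=\phi(\ip f)\,\tau_{\eta+\nu,\kappa}.
\]
Applying $D$, we obtain $d(\eta,\lambda)\ip{Df}=d(\eta+\nu,\kappa)\ip f$. By Lemma \ref{lem:sing}(ii), $Df=c(\kappa,\lambda)f$ for a constant $c(\kappa,\lambda)>0$ which depends on neither $V$ nor $f$. So $f^*f=c(\kappa,\lambda)^{-1}f^\dagger f>0$ for $f\neq0$.

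For any $\kappa$ and $\lambda$ some space \eqref{eq:mult} is nonzero. The multiplicativity of $D$ therefore gives $c(\kappa,\lambda)=c(\kappa,0)/c(\lambda,0)$. Multiplying the form of $L_\chi(\kappa)$ by $c(\kappa,0)$ turns $*$ into $\dagger$. This proves uniqueness.
\end{proof}

\subsection{The classification theorem for $K_H\backslash K$}
We need the following result of De Commer, Neshveyev, Tuset and Yamashita, which builds on Enriquez's cyclotomic KZ associator.

\begin{prop}[{\cite[Section 3]{DNTY}}]\label{prop:KZ}
Let $\theta$ be an automorphism of a simply connected compact Lie group $K'$ with $\theta^2=\id$. Then the finite dimensional unitary representations of $(K')^\theta$ form a module C*-category over $\Rep_qK'$, with the classical fusion rules.
\end{prop}

We use this for inner $\theta$, one simple factor at a time. On a factor where $\theta$ is trivial one can take the regular module category. The categories in \cite{DNTY} are right module categories, and the unitary part of the braiding converts them into left ones.

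Let $R'$ be the set of roots in the linear span of $R_H$. For $\psi\in Y_H(k)$ we have $R'\subset R_\psi$, and
\begin{equation}\label{eq:z}
z_\alpha=\psi_\alpha q^{-2(\rho_H,\alpha)}
\end{equation}
defines a character $z$ of $\Z R'$. It is trivial on the subgroup $\Z R_H$ of finite index, so it has finite order. If $\psi\in Y_H^{\mathrm u}$, it follows that $z=-1$ on $R'\setminus R_H$. In particular all elements of $Y_H^{\mathrm u}$ agree on $R'$.

We also fix a real vector $\omega$ orthogonal to $R_H$ such that $(\omega,\alpha)\ne0$ for all roots $\alpha\notin R'$.

\begin{thrm}\label{thm:unitary}
For $\psi\in Y_H(\C)$, the action $\cO_\psi$ is unitarizable if and only if $\psi\in Y_H^{\mathrm u}$. This gives a bijection between $Y_H^{\mathrm u}$ and the unitary equivalence classes of actions of $K_H\backslash K$-type.
\end{thrm}
\begin{proof}
The second assertion follows from the first, by Theorem \ref{thm:main} and Lemma \ref{lem:pos}.

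\emph{Necessity.} We argue as in \cite[Subsection 5.4]{Ho}. In a unitarization the lines $\ell_\pm$ are orthogonal and $\Pi_j$ is an orthogonal projection. So all invariant coefficients lie in $[0,1]$, and $\psi_\alpha\in\R\cup\{\infty\}$. Suppose that $0<\psi_\alpha<\infty$ for some $\alpha\notin R_H$. By \eqref{eq:WH} we may take $\alpha$ interior. There are then arbitrarily deep $\kappa$ with $1\le\psi_\alpha q^{2(\kappa,\alpha)}<q_\alpha^{-2}$. On this interval $\Gamma_\alpha$ is negative or infinite, a contradiction.

\emph{Reduction of sufficiency.} Let $\psi\in Y_H^{\mathrm u}$. The formula $\psi_\alpha(s)=\psi_\alpha e^{-s(\omega,\alpha)}$ defines a continuous path in $Y_H^{\mathrm u}$, which extends to $s\in[0,\infty]$. An admissible chart for $\psi(\infty)$ is a chart for every $\psi(s)$. By twisting we may assume that it is $1$.

By Proposition \ref{prop:exist}, the Shapovalov forms have constant rank along the path. So the weight spaces of the modules $L_{\chi(s)}(\kappa)$ form vector bundles over $[0,\infty]$. The spaces \eqref{eq:mult} are spaces of singular vectors of constant dimension, so they form vector bundles too. Their Hermitian forms are continuous and nondegenerate, and hence have constant signature. By Lemma \ref{lem:pos} we may replace $\psi$ by $\psi(\infty)$. Thus we may assume $R_\psi=R'$.

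\emph{A model when $R_\psi=R'$.} Apply Lemma \ref{lem:descent} to $\{\alpha\mid\psi_\alpha=0\}$. After another twist, we may assume that $\psi_{\alpha_i}\ne0$ for all $i$, so that $w_0$ is a chart. Then $R'$ has the simple roots $\alpha_i$ for $i$ in some set $J$, and $\psi_{\alpha_i}=\infty$ for $i\notin J$.

Let $K'$ be the simply connected compact group with root system $R'$. The sign character \eqref{eq:z} defines an inner automorphism $\theta$ of $K'$ with $\theta^2=\id$. Its fixed group is connected and has root system $R_H$. Let $\cM_0$ be the category of Proposition \ref{prop:KZ}.

Write $\xi=\xi'+\xi''$ for the decomposition of $\xi\in P$ along the span of $R'$ and its orthogonal complement. Every $V\in\Rep_qK$ restricts to an object of $\Rep_qK'$, graded by the components $\xi''$ of its weights. So the correspondingly graded objects of $\cM_0$ form a module C*-category over $\Rep_qK$. For $\kappa\in P_H^+$, let $X_\kappa$ be the simple object of highest weight $\kappa'$, placed in degree $\kappa''$. The direct sums of these objects form an action $\cM$ of $K_H\backslash K$-type. By Theorem \ref{thm:main} and necessity, $\cM\cong\cO_{\tilde\psi}$ for some $\tilde\psi\in Y_H^{\mathrm u}$. As noted above, $\tilde\psi=\psi$ on $R'$.

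Let $i\notin J$. We compute $\gamma_{\cM}(1,i;\kappa)$. In $V=L_{\varpi_i}$, the graded piece $V_+$ containing $v_+$ is one-dimensional. The piece $V_-$ containing $v_-$ is generated from $v_-$ by the $\aF_j$ with $j\in J$, so it is simple in $\Rep_qK'$. The line $\ell_\pm$ consists of the morphisms with values in $V_\mp\ot V_\pm\ot X_\kappa$. The compression of $\Pi_i$ to the simple object $V_-\ot V_+$ is a scalar, which is therefore $\gamma_{\cM}(1,i;\kappa)$. By \eqref{eq:Pi} with $y=0$, this scalar is $\Gamma_{\alpha_i}(\infty)$. So $\tilde\psi_{\alpha_i}=\infty$.

Thus $\tilde\psi$ and $\psi$ agree on all simple roots, and both have the chart $w_0$. They are equal, so $\cM$ is a unitarization of $\cO_\psi$.
\end{proof}

\subsection{Consequences}
In the first corollary we use the notation of \cite{Ho}.

\begin{coro}\label{cor:levi}
Let $G$ be of any type, and let $S$ be a set of simple roots. Then $\phi\mapsto\cO^{\mathfrak p_S,\mathrm{int}}_{q,\phi}$ is a bijection from $X^\circ_{L_S\backslash G}(k)$ onto the equivalence classes of semisimple actions of $L_S\backslash G$-type. For $k=\C$ and $0<q<1$ it induces a bijection from $X^{\mathrm{quot}}_{K_S\backslash K}$ onto the equivalence classes of actions of $K_S\backslash K$-type.
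\end{coro}
\begin{proof}
For $H=L_S$ the weight $\rho-\rho_H$ is orthogonal to $R_H$. By \cite[Subsection 3.3]{Ho}, the substitution
\[
\psi_\alpha=q^{2(\rho,\alpha)}\,\frac{\phi_\alpha+1}{\phi_\alpha-1}\qquad(\alpha\notin R_H)
\]
identifies $X^\circ_{L_S\backslash G}(k)$ with $Y_H(k)$. The condition $-1\le\phi_\alpha\le1$ becomes the condition defining $Y_H^{\mathrm u}$. By \cite[Subsections 5.1 and 5.3]{Ho}, the category $\cO^{\mathfrak p_S,\mathrm{int}}_{q,\phi}$ is an action, and its coefficients $c_{\varpi_j,\varpi_j;w,\alpha_j}$ are given by \eqref{eq:param} for this $\psi$. These coefficients are our $\gamma$, so the category is $\cO_\psi$. Now apply Theorems \ref{thm:main} and \ref{thm:unitary}.
\end{proof}

\begin{coro}\label{cor:exist}
\begin{enumerate}
\item Over any $k$, a semisimple action of $H\backslash G$-type exists if and only if $R_H=\{\alpha\in R\mid z_\alpha=1\}$ for some character $z\colon Q\to k^\times$.
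\item An action of $K_H\backslash K$-type exists if and only if $R_H=\{\alpha\in R'\mid z_\alpha=1\}$ for some character $z\colon\Z R'\to\{\pm1\}$.
\end{enumerate}
\end{coro}
\begin{proof}
Given $z$, define $\psi$ on $R'$ by \eqref{eq:z}. For $\alpha\notin R'$ let $\psi_\alpha$ be $0$ or $\infty$ according to the sign of $(\omega,\alpha)$. The values of $z$ on $R'\setminus R_H$ are nontrivial roots of unity, so $\psi\in Y_H(k)$. In case (ii) we have $\psi\in Y_H^{\mathrm u}$. The converse in (ii) was noted after \eqref{eq:z}.

For the converse in (i), let $\psi\in Y_H(k)$, define $z$ by \eqref{eq:z}, and put $R''=\{\alpha\in R'\mid z_\alpha=1\}$. For $\alpha\in R''$, the integer $(2\rho_H,\alpha^\vee)$ is even exactly when $\alpha\in R_H$. Its parity defines an involution of the complex semisimple Lie algebra with root system $(R'')^\vee$. The fixed subalgebra has root system $R_H^\vee$, so it is semisimple.

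Suppose that the involution is nontrivial on some simple ideal. The $(-1)$-eigenspace in this ideal is then an irreducible orthogonal module over the fixed subalgebra. The highest weight of such a module has even pairing with the sum of the positive coroots \cite[Chapter VIII, \S7, no.~5]{Bou}. Here that sum is $2\rho_H$ and the pairing is odd, a contradiction. Hence $R''=R_H$.

Finally, $\Z R'$ is a direct summand of $Q$. A generic extension of $z$ to $Q$ is different from $1$ on every root outside $R'$.
\end{proof}

\begin{thebibliography}{DNTY}

\bibitem[Bou]{Bou} N. Bourbaki, \emph{Lie groups and Lie algebras, Chapters 7--9}, Springer, 2005.

\bibitem[DNTY]{DNTY} K. De Commer, S. Neshveyev, L. Tuset and M. Yamashita, \emph{Ribbon braided module categories, quantum symmetric pairs and Knizhnik--Zamolodchikov equations}, Comm. Math. Phys. \textbf{367} (2019); arXiv:1712.08047.

\bibitem[DY1]{DY1} K. De Commer and M. Yamashita, \emph{Tannaka--Kre\u{\i}n duality for compact quantum homogeneous spaces. I. General theory}, Theory Appl. Categ. \textbf{28} (2013).

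\bibitem[DY2]{DY2} K. De Commer and M. Yamashita, \emph{Tannaka--Kre\u{\i}n duality for compact quantum homogeneous spaces II. Classification of quantum homogeneous spaces for quantum $\mathrm{SU}(2)$}, J. Reine Angew. Math. \textbf{708} (2015).

\bibitem[Don]{Don} J. Donin, \emph{$U_h(\g)$ invariant quantization of coadjoint orbits and vector bundles over them}, J. Geom. Phys. \textbf{38} (2001), 54--80.

\bibitem[DO]{DO} J. Donin and V. Ostapenko, \emph{Equivariant quantization on quotients of simple Lie groups by reductive subgroups of maximal rank}, arXiv:math/0210188.

\bibitem[EV]{EV} P. Etingof and A. Varchenko, \emph{Exchange dynamical quantum groups}, Comm. Math. Phys. \textbf{205} (1999).

\bibitem[Ho]{Ho} M. Hoshino, \emph{Semisimple module categories with fusion rules of the compact flag manifold type}, arXiv:2510.12057.

\bibitem[Jan]{Jan} J. C. Jantzen, \emph{Moduln mit einem h\"ochsten Gewicht}, Lecture Notes in Math. 750, Springer, 1979.

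\bibitem[KL]{KL} D. Kazhdan and G. Lusztig, \emph{Tensor structures arising from affine Lie algebras. III, IV}, J. Amer. Math. Soc. \textbf{7} (1994).

\bibitem[LR]{LR} R. Leduc and A. Ram, \emph{A ribbon Hopf algebra approach to the irreducible representations of centralizer algebras}, Adv. Math. \textbf{125} (1997).

\bibitem[Mud]{Mud} A. Mudrov, \emph{Vector bundles on quantum conjugacy classes}, arXiv:2201.04568.

\bibitem[NT1]{NT1} S. Neshveyev and L. Tuset, \emph{Notes on the Kazhdan--Lusztig theorem on equivalence of the Drinfeld category and the category of $U_q\g$-modules}, Algebr. Represent. Theory \textbf{14} (2011); arXiv:0711.4302.

\bibitem[NT2]{NT2} S. Neshveyev and L. Tuset, \emph{Symmetric invariant cocycles on the duals of $q$-deformations}, Adv. Math. \textbf{227} (2011); arXiv:0902.2365.

\bibitem[Pod]{Pod} P. Podle\'s, \emph{Quantum spheres}, Lett. Math. Phys. \textbf{14} (1987).

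\bibitem[VY]{VY} C. Voigt and R. Yuncken, \emph{Complex semisimple quantum groups and representation theory}, Lecture Notes in Math. 2264, Springer, 2020.

\end{thebibliography}

\end{document}
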